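\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Thresholds for complementary-bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $f$ is complementary-bounded if the complements of the graphs
$\chi$-bounded by $f$ form a $\chi$-bounded class. Gy\'arf\'as asked in 1987
which functions have this property, and Scott and Seymour proved that $x+c$
has it.

We answer the question whenever $f(x)-x$ is non-decreasing: this difference
must be bounded. We show that it is enough to assume $\chi\le\omega+c$ for the
clique numbers in a set $X$ if and only if the elements of $X$ are polynomially
spaced. For graphs of stability number at most two, we answer the question for
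every function $f$. The proofs use two results on odd holes. An $n$-vertex
graph with bounded clique number and large constant chromatic number has an odd
hole of length at most $n^\varepsilon$. For large $m$, a graph with odd girth
greater than $3m^2$ and chromatic number greater than $48$ has $m$ pairwise
anticomplete odd holes.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\chi$, $\omega$, $\theta$ and $\alpha$
for the chromatic number, clique number, clique cover number and stability
number. A graph is \emph{$\chi$-bounded} by a function $f$ on the positive
integers if all its non-empty induced subgraphs satisfy $\chi\le f(\omega)$, and
\emph{$\theta$-bounded} by $f$ if they satisfy $\theta\le f(\alpha)$. A class
is $\chi$-bounded or $\theta$-bounded if one function works for all its members.
We call $f$ \emph{complementary-bounded} if the graphs $\chi$-bounded by $f$
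form a $\theta$-bounded class. If $f(x)<x$ for some $x$, this holds by Ramsey's
theorem, so we assume throughout that $f(x)\ge x$.

The identity is complementary-bounded by the Perfect Graph Theorem~\cite{Lov},
and Gy\'arf\'as~\cite{Gya} asked which other functions are. Gy\'arf\'as, Li,
Machado, Seb\H o, Thomass\'e and Trotignon~\cite{GLMSTT} proved that functions
eventually equal to the identity are complementary-bounded, and that
$x+x/\log^j x$ is not. The main case left open there has since been settled.

\begin{theorem}[Scott and Seymour \cite{SS7}]\label{th:ss}
For every constant $c$, the function $x+c$ is complementary-bounded.
\end{theorem}

In Section~\ref{s:ladder}, we close the interval between these results. No
function with $f(x)-x\to\infty$ is complementary-bounded. So when $f(x)-x$ is
non-decreasing, $f$ is complementary-bounded if and only if $f(x)-x$ is bounded
(Theorem~\ref{th:mono}). The obstruction is the following finite pattern. A
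\emph{ladder of length $k$} for $f$ is a sequence of integers
$1=a_0<a_1<\dots<a_{k+1}$ such that, for $1\le i\le k$,
\[
a_{i+1}\ge a_i^2\qquad\text{and}\qquad
f(x)\ge x+a_{i-1}\ \text{ for all } a_i\le x\le a_{i+1}.
\]
Long ladders are realized by generalized Mycielski graphs. The idea of using
these graphs to make all small subgraphs almost bipartite is not ours. We recall
it from the 2026 solution of Erd\H os's Problem~750, attributed to Chojecki and
GPT-5.5 Pro~\cite{P750}, which we have not been able to consult.
Theorem~\ref{th:mono} could also be derived from that solution and
Theorem~\ref{th:ss}. The main work of this paper is in the converse direction.

\medskip

In Section~\ref{s:sets}, we weaken the hypothesis of Theorem~\ref{th:ss}.
Suppose that $\chi\le\omega+c$ is required only of the induced subgraphs whose
clique number belongs to a set $X$. The resulting class is $\theta$-bounded if
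and only if, for some $d$, the set $X$ meets every interval $[x,x^d]$ with
$x\ge2$ (Theorem~\ref{th:sets}). For instance, the numbers $2^{2^i}$ suffice and
the numbers $2^{i!}$ do not. This requires control on the lengths of odd holes.
Kierstead, Szemer\'edi and Trotter~\cite{KST} proved that an $n$-vertex graph of
large constant chromatic number has an odd cycle of length at most
$n^\varepsilon$. Scott and Seymour~\cite{SS1} proved that a graph with bounded
clique number and large chromatic number has an odd hole. We obtain both
properties at once (Theorem~\ref{th:short}).

\medskip

In Section~\ref{s:two}, we treat arbitrary functions. The graphs of stability
number at most two that are $\chi$-bounded by $f$ have bounded clique cover
number if and only if the ladders for $f$ have bounded length
(Theorem~\ref{th:two}). The key step concerns triangle-free graphs without $m$
pairwise anticomplete odd holes. Dvo\v r\'ak and Pek\'arek~\cite{DP} showed
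that they have chromatic number $O(m)$. We show that odd girth greater than
$3m^2$ brings this down to an absolute constant (Theorem~\ref{th:pack}).

\medskip

We expect ladders to be the only obstruction for every stability number
(Conjecture~\ref{conj}). We have not proved this, so the question of
Gy\'arf\'as remains open for some functions for which $f(x)-x$ oscillates.

\medskip

All proofs take place in the complement: we consider graphs $\theta$-bounded by
$f$ with bounded clique number, and study their chromatic number. We put
$\gap(H)=\theta(H)-\alpha(H)$. An \emph{odd hole} is an induced cycle of odd
length at least five. Two sets are \emph{anticomplete} if they are disjoint and
no edge joins them. The gap is additive over components, equals $1$ for an odd
hole, and equals $0$ for a bipartite graph by K\H onig's theorem. For a set $Z$
of vertices, $\chi(Z)$ stands for $\chi(G[Z])$, and $N^r[Z]$ is the set of
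vertices at distance at most $r$ from $Z$. We write $N[Z]=N^1[Z]$, and say that
$Z$ is \emph{dominating} if $N[Z]=V(G)$.

\section{Functions with long ladders}\label{s:ladder}

This section gives the construction behind all our negative results.

\begin{theorem}\label{th:ladder}
If $f$ has a ladder of length $4k$, then some triangle-free graph of chromatic
number $k+2$ is $\theta$-bounded by $f$.
\end{theorem}

For $t\ge2$, the \emph{generalized Mycielski graph} $M_t(G)$ consists of $t$
\emph{levels} $V(G)\times\{s\}$, $0\le s<t$, and an \emph{apex} adjacent to all
of level $t-1$. Each edge $uv$ of $G$ gives the edge $(u,0)(v,0)$ and the edges
$(u,s)(v,s+1)$ and $(v,s)(u,s+1)$ for $0\le s<t-1$. The projection
$(u,s)\mapsto u$ is a homomorphism, and $M_t(G)$ is triangle-free if $G$ is.

\begin{theorem}[Stiebitz, see \cite{GJS}]\label{th:st}
For all $t_1,\dots,t_k\ge2$, the graph
$M_{t_1}(M_{t_2}(\cdots M_{t_k}(K_2)\cdots))$ has chromatic number $k+2$.
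\end{theorem}

Given $2\le b_1\le\dots\le b_k$, let $G(b_1,\dots,b_k)$ be this graph with
$t_i=2b_i$. Put $g_0=0$ and
$g_j=1+t_1+t_1t_2+\dots+t_1\cdots t_{j-1}$ for $j\ge1$. The graph has
$2t_1\cdots t_k+g_k\le 3t_1\cdots t_k$ vertices.

\begin{lemma}\label{l:profile}
Let $H$ be an induced subgraph of $G(b_1,\dots,b_k)$ and let $0\le j\le k$. If
$j=k$ or $\alpha(H)<b_{j+1}$, then $\gap(H)\le g_j$.
\end{lemma}

\begin{proof}
Let $G_k=K_2$ and $G_{i-1}=M_{t_i}(G_i)$, and let $z_i$ be the apex of
$G_{i-1}$. Project each vertex of $G_0$ repeatedly, until it reaches an apex or
$G_k$. Exactly $t_1\cdots t_{i-1}$ vertices end at $z_i$. Delete from $H$ the at
most $g_j$ vertices that end at one of $z_1,\dots,z_j$. It suffices to show that
the remaining graph $H'$ is bipartite, since then
$\theta(H)\le\alpha(H')+g_j$.

For $j\le i\le k$, let $X_i\subseteq V(G_i)$ be the image of the vertices of $H'$
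that reach $G_i$. As $H'$ has a homomorphism to $G_j[X_j]$, it is enough to
prove by downward induction that $G_i[X_i]$ is bipartite. This is clear for
$i=k$. For $i<k$, the set $X_i$ misses some level $s$ of $G_i$. Otherwise, one
vertex from each odd level would give a stable set of size
$b_{i+1}>\alpha(H)$, and this set would lift to $H$. The part of $X_i$ in levels
less than $s$ projects to $X_{i+1}$, so it is bipartite. The rest of $X_i$ is
anticomplete to that part, and is $2$-coloured by the parity of the level, the
apex counting as level $t_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ladder}]
Let $a_0,\dots,a_{4k+1}$ be a ladder. Put $b_j=a_{4j-3}$ and
$G=G(b_1,\dots,b_k)$. Since $b_{j+1}\ge b_j^2$, we have
$t_1\cdots t_j\le(b_1\cdots b_j)^2\le b_j^4$, and therefore
\[
3t_1\cdots t_j\le b_j^8\le a_{4j}.
\]
It follows that $|V(G)|\le a_{4k}$ and that $g_j\le a_{4j-4}$ for $1\le j\le k$.

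Let $H$ be an induced subgraph of $G$ and let $x=\alpha(H)$. If $x<b_1$, then
$\theta(H)=x$ by Lemma~\ref{l:profile}. Otherwise, choose $j$ maximum with
$b_j\le x$. Then $a_i\le x\le a_{i+1}$ for some $i$ with $4j-3\le i\le4k$, so
\[
\theta(H)\le x+g_j\le x+a_{i-1}\le f(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:mono}
If $f(x)-x\to\infty$, then $f$ is not complementary-bounded. Hence, if $f(x)-x$
is non-decreasing, then $f$ is complementary-bounded if and only if $f(x)-x$ is
bounded.
\end{theorem}

\begin{proof}
Starting from $a_0=1$, choose $a_i>a_{i-1}^2$ so that $f(x)\ge x+a_{i-1}$ for all
$x\ge a_i$. This gives ladders of every length. Now apply
Theorems~\ref{th:ladder} and~\ref{th:ss}.
\end{proof}

\section{Functions that come back close to the identity}\label{s:sets}

In this section, we determine how often the inequality $\chi\le\omega+c$ has to
be assumed.

\begin{theorem}\label{th:sets}
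Let $X$ be a set of positive integers and let $c\ge0$ be an integer. Let
$\mathcal C$ be the class of graphs in which every induced subgraph $H$ with
$\omega(H)\in X$ satisfies $\chi(H)\le\omega(H)+c$. Then $\mathcal C$ is
$\theta$-bounded if and only if there is an integer $d$ such that $X$ meets
$[x,x^d]$ for every integer $x\ge2$.
\end{theorem}

Theorem~\ref{th:ss} is the case where $X$ contains all positive integers. The
result of~\cite{GLMSTT} on eventually identity functions is the case where $c=0$
and $X$ is cofinite.

The condition is necessary. If it fails, then for every $k$ there is $a\ge2$
such that $X$ misses $[a,a^{2k+2}]$. The triangle-free graph $G(a,\dots,a)$, with
$k$ arguments, has chromatic number $k+2$ and at most $3(2a)^k\le a^{2k+2}$
vertices. So an induced subgraph $H$ with $\alpha(H)\in X$ has $\alpha(H)<a$,
and $\gap(H)=0$ by Lemma~\ref{l:profile}. The complements of these graphs belong
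to $\mathcal C$, and have $\alpha=2$ and unbounded $\theta$.

\medskip

For sufficiency, let $\kappa\ge2$ and $\tau\ge1$. A
\emph{$(\kappa,\tau)$-graph} is a graph with clique number at most $\kappa$ in
which every induced subgraph of clique number less than $\kappa$ is
$\tau$-colourable. In such a graph, the neighbours of any vertex induce a
$\tau$-colourable graph. Our main tool is the following.

\begin{theorem}\label{th:dom}
For all $d,\tau\ge1$ there is $N$ with the following property. Let $\ell\ge2$,
and let $G$ be a $(\kappa,\tau)$-graph with no odd hole shorter than $\ell$ and
with a dominating set of size at most $\ell^d$. Then $\chi(G)\le N$.
\end{theorem}

We need four lemmas. The first is the usual ball growing argument,
see~\cite{KST,LS}.

\begin{lemma}\label{l:balls}
Let $d\ge1$ be an integer and let $\ell$ be large in terms of $d$. Suppose that
$V(G)$ is partitioned into at most $\ell^d$ cells, each inducing a connected
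graph of radius at most $t$. Then $V(G)$ can be partitioned into $3d$ classes so
that every component of every class is a union of cells and has radius at most
$(3t+1)\sqrt\ell$.
\end{lemma}

\begin{proof}
Contract the cells, and put $s=\ell^{1/3}$. Choose a vertex $v$ and the least
$r$ with $|N^{r+1}[v]|\le(1+1/s)|N^r[v]|$. Then $2^{r/s}\le\ell^d$, so
$r\le\sqrt\ell$. Put $N^r[v]$ in the first class, set aside the rest of
$N^{r+1}[v]$, and continue in the remaining graph until it is empty. Less than a
fraction $1/s$ of the vertices is set aside. Form the second class from these in
the same way, and so on. Nothing is left after $3d$ classes. Once the cells are
expanded, a ball of radius $r$ has radius at most $(2t+1)r+t$.
\end{proof}

A \emph{cograph} is a graph with no induced four-vertex path $P_4$. We use the
following standard facts~\cite{CLS}. The vertices of a cograph are the leaves of
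a rooted binary tree, its \emph{cotree}, in which some nodes are marked as
\emph{joins}; two vertices are adjacent exactly when their lowest common
ancestor is a join. A cograph with at least two vertices has two vertices with
the same neighbours outside the pair. Duplicating a vertex of a cograph gives a
cograph.

\begin{lemma}\label{l:five}
Let $b,a_1,\dots,a_4$ be distinct vertices of a connected graph $F$. Suppose
that, for any two of them $x,y$, all induced paths from $x$ to $y$ have the same
parity $\sigma(x,y)\in\mathbb Z_2$. If $\sigma(b,a_i)$ does not depend on $i$,
then the pairs $a_ia_j$ with $\sigma(a_i,a_j)=1$ do not form a $P_4$.
\end{lemma}

\begin{proof}
Call the five vertices \emph{terminals}. Two terminals $x,y$ are \emph{twins} if
$\sigma(x,w)+\sigma(y,w)$ is the same for the three other terminals $w$. If the
conclusion fails, there are no twins. Indeed, in a $P_4$, every vertex has a
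neighbour and a non-neighbour, and every pair is distinguished by a third vertex.
We prove by induction on $|V(F)|$ that any five terminals with well-defined
parities include twins.

We may assume that every non-terminal is a cutvertex, since otherwise we delete
it. Suppose that $F$ has a cutvertex $z$. Every component of $F-z$ contains a
vertex that is not a cutvertex of $F$, and hence a terminal. Let $D$ be a
component with at most two terminals. For terminals $x\in D$ and $w\notin D$,
the parities $\sigma(x,z)$ and $\sigma(z,w)$ are well defined, with
$\sigma(z,z)=0$, and
\[
\sigma(x,w)=\sigma(x,z)+\sigma(z,w).
\]
If $D$ contains two terminals, they are twins. So let $x$ be its only terminal.
If $z$ is a terminal, then $x,z$ are twins. If not, delete $D$ and replace $x$
by $z$. This does not change which pairs are twins, and induction applies.

It remains to consider a $2$-connected graph $F$ on five vertices. Its diameter
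is at most two, so the odd pairs are exactly its edges. Therefore $F$ has no
induced $P_4$, and being a cograph, it has twins.
\end{proof}

In the next two lemmas, $G$ is a connected $(\kappa,\tau)$-graph, $v_0$ is a
vertex at distance at most $\rho$ from all others, where $\rho\ge1$, and $G$ has
no odd hole of length at most $15\rho$. Let $L_i$ be the set of vertices at
distance $i$ from $v_0$. If $u\in L_i$ and $v\in L_{i+1}$ are adjacent, then $u$
is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. An \emph{upper path}
between two vertices of $L_i$ is an induced path of length at most $2i$ with
interior in $L_0\cup\dots\cup L_{i-1}$. A set $P\subseteq L_i$ is \emph{good} if
it is stable and there is a cograph $J$ on $P$ such that any two vertices of $P$
are joined by an upper path that is odd if and only if they are adjacent in $J$.

Both lemmas follow the plan of Scott and Seymour~\cite{SS1} for graphs with no
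odd hole. In particular, the colouring in Lemma~\ref{l:good} is their cograph
lemma. We give full proofs because we may use only short holes.

\begin{lemma}\label{l:good}
The set $Y$ of all children of a good set $P$ is the union of $2\tau$ good sets.
\end{lemma}

\begin{proof}
Let $J$ be the cograph on $P$. In this proof, parents are always taken in $P$.
An induced path between two vertices of $P$ with interior in $Y$ forms a hole
with any upper path between them. Hence:
\begin{equation}\label{e:par}
\text{such a path of length at most $4$ is odd if and only if its ends are
adjacent in $J$.}
\end{equation}
In particular, the parents of one vertex are pairwise non-adjacent in $J$.

We first check that every stable subset of $Y$ is good. Choose a parent $p(y)$
of each of its vertices, and join $y,y'$ when $p(y)p(y')\in E(J)$. This defines
a cograph. If $y$ is adjacent to $p(y')$ or $y'$ to $p(y)$, then $y,y'$ are
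joined by an upper path of length two, and $p(y)p(y')\notin E(J)$
by~\eqref{e:par}. Otherwise, the upper path between $p(y)$ and $p(y')$ extends
to an upper path between $y$ and $y'$ of the same parity.

It remains to split $Y$ into two sets containing no clique of size $\kappa$. Let
$Q\subseteq Y$ be such a clique, and let $P(Q)$ be the set of parents of its
vertices. The \emph{trace} of $a\in P(Q)$ is its set of neighbours in $Q$. No
trace equals $Q$. Two vertices with incomparable traces are joined by an induced
path of length three through $Q$. By~\eqref{e:par}, they are adjacent in $J$ and
their traces are disjoint. So the maximal traces partition $Q$ into at least two
\emph{blocks}, every trace lies in one block, and vertices with traces in
different blocks are adjacent in $J$.

Thus $J[P(Q)]$ is connected, and the lowest common ancestor $\nu(Q)$ of $P(Q)$
in the cotree is a join. The parents of a vertex $y\in Q$ all lie in the left
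subtree of $\nu(Q)$ or all lie in its right subtree. Call $y$ \emph{left} or
\emph{right} accordingly. Both kinds occur in $Q$.

We claim that $\nu(Q)=\nu(Q')$ whenever two cliques $Q,Q'\subseteq Y$ of size
$\kappa$ share a vertex $y$. Both nodes are ancestors of a parent of $y$, so
suppose that $\nu(Q')$ is strictly below $\nu(Q)$. Take $v\in Q$ on the side of
$\nu(Q)$ opposite to $y$, and a parent $a$ of $v$. In $J$, the vertex $a$ is
adjacent to all of $P(Q')$. So $a$ has no neighbour in $Q'$, and $v$ has no
parent in $P(Q')$. Let $u,u'$ lie in different blocks of $Q'$, with $u$ adjacent
to $v$, and let $a'$ be a parent of $u'$. By~\eqref{e:par}, the path $avuu'a'$
is not induced, so $v$ is adjacent to $u'$. Starting from $u=y$, we deduce that
$v$ is adjacent to all of $Q'$. This contradicts $\omega(G)\le\kappa$.

So being left or right does not depend on the clique. Declare all remaining
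vertices of $Y$ to be left. Each side has clique number less than $\kappa$, and
is therefore $\tau$-colourable.
\end{proof}

\begin{lemma}\label{l:slab}
If $W\subseteq L_{j-1}\cup L_j\cup L_{j+1}$ induces a connected graph of radius
at most $\rho$, then $\chi(W)\le192\tau^5$.
\end{lemma}

\begin{proof}
As $L_0$ is good, $\chi(L_i)\le(2\tau)^i$ by Lemma~\ref{l:good}. This settles the
case $j\le3$. So let $i=j-3\ge1$. For each vertex of $W$, add to $W$ the part of
a shortest path to $v_0$ that goes as far as $L_{j-1}$. Now $G[W]$ has radius at
most $\rho+2$. Let $A\subseteq L_{i+1}$ be the set of parents of
$W\cap L_{j-1}$, and let $B\subseteq L_i$ be a minimal set containing a parent of
every vertex of $A$. We will show that $B$ is the union of $4\tau$ good sets.
Every vertex of $W$ descends from $B$ in two, three or four steps, so
Lemma~\ref{l:good} then gives $\chi(W)\le3\cdot4\tau(2\tau)^4=192\tau^5$.

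Order $L_{i-1}$ arbitrarily. For $a\in B$, let $p(a)$ be its first parent, and
let $R_a$ be a shortest path from $a$ to $v_0$ through $p(a)$. By minimality,
$a$ has a child $a^*\in A$ with no other parent in $B$. Two non-adjacent
vertices $a,a'\in B$ are joined by an induced path of length at most $2\rho+8$
with interior in $\{a^*,a'^*\}\cup W$. Fix such a path and let $\sigma(a,a')$ be
its parity. For adjacent $a,a'$, put $\sigma(a,a')=1$.

The interior of the fixed path is anticomplete to
$L_0\cup\dots\cup L_{i-1}\cup(B\setminus\{a,a'\})$, and there is no odd hole of
length at most $7\rho+8$. Hence:
\begin{itemize}
\item[$(*)$] in the subgraph induced by at most five of the paths $R_x$,
including $R_a$ and $R_{a'}$, every induced path from $a$ to $a'$ has parity
$\sigma(a,a')$.
\end{itemize}

Fix $b\in B$. The neighbours of $p(b)$ in $B$ can be split into $\tau$ stable
sets, and so can the neighbours of $b$ in $B$. By $(*)$, all pairs within one of
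these sets are even, so these $2\tau$ sets are good.

Let $B'$ be the rest of $B$; note that $b\notin B'$. For each $q\in L_{i-1}$,
colour $\{a\in B':p(a)=q\}$ properly with $\tau$ colours. Split $B'$ into
$2\tau$ classes according to this colour and to $\sigma(b,a)$. Suppose that two
vertices $a,a'$ of one class are adjacent. Then $p(a)\ne p(a')$, and we may
assume that $p(a)$ comes first. So the only neighbour of $a'$ in $R_a\cup R_b$
is $a$. An induced path from $b$ to $a$ within $R_a\cup R_b$ thus extends to an
induced path from $b$ to $a'$. By $(*)$, this gives
$\sigma(b,a)\ne\sigma(b,a')$, a contradiction. So each class is stable. By $(*)$
and Lemma~\ref{l:five}, its odd pairs form a cograph, and it is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dom}]
Partition $V(G)$ into at most $\ell^d$ \emph{stars}, each consisting of a vertex
of the dominating set, its \emph{centre}, and some of its neighbours. Then
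$\chi(G)\le(\tau+1)\ell^d$, so we may assume that $\ell$ is large in terms of
$d$. Put $\rho=\lfloor4\sqrt\ell\rfloor$, so that $15\rho<\ell$.

Apply Lemma~\ref{l:balls} with the stars as cells, and let $G'$ be a component
of one of the $3d$ classes. Define the sets $L_j$ in $G'$ from a vertex at
distance at most $\rho$ from all others. Let $Y_j$ be the union of the stars
with centre in $L_j$. Then $Y_j\subseteq L_{j-1}\cup L_j\cup L_{j+1}$, so $Y_j$
and $Y_{j'}$ are anticomplete when $|j-j'|\ge4$. Apply Lemma~\ref{l:balls} again,
to each $G[Y_j]$. By Lemma~\ref{l:slab}, $\chi(Y_j)\le3d\cdot192\tau^5$.
Therefore $\chi(G)\le3d\cdot4\cdot3d\cdot192\tau^5$.
\end{proof}

\begin{theorem}\label{th:short}
For all $\kappa$ and $\varepsilon>0$ there is $N$ such that every $n$-vertex
graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>N$ has an odd hole of length at
most $n^\varepsilon$.
\end{theorem}

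\begin{proof}
Let $d=\lceil1/\varepsilon\rceil$. Consider the graphs that, for some
$\ell\ge2$, have at most $\ell^d$ vertices and no odd hole shorter than $\ell$.
They form a hereditary class, which is $\chi$-bounded by Theorem~\ref{th:dom}
and induction on the clique number. Take $\ell=\lceil n^\varepsilon\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
Only sufficiency remains. Let $G$ be the complement of a graph of $\mathcal C$,
with $\omega(G)\le\kappa$. We bound $\chi(G)$ by induction on $\kappa$, the case
$\kappa=1$ being trivial. So $G$ is a $(\kappa,\tau)$-graph for a fixed $\tau$.
Suppose that $\chi(G)$ is large in terms of $c$, $d$ and $\tau$.

Put $G_0=G$. For $i=1,\dots,c+1$, let $C_i$ be a shortest odd hole of $G_{i-1}$,
and obtain $G_i$ from $G_{i-1}$ by deleting $C_i$ and its neighbours. By
Theorem~\ref{th:dom} with $\ell=|C_i|$, each deleted set has bounded chromatic
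number. So every $G_i$ has large chromatic number. In particular the holes
exist, by the same theorem with $\ell$ arbitrarily large.

Let $H$ be the union of these holes and let $\ell=|C_{c+1}|$. We have
$\gap(H)=c+1$ and $2\le\alpha(H)\le\ell^{c+2}$. Choose $x\in X$ with
$\alpha(H)\le x\le\ell^{(c+2)d}$. The graph $G_{c+1}$ has no odd hole shorter
than $\ell$, and its maximal stable sets are dominating. By
Theorem~\ref{th:dom}, they have more than $\ell^{(c+2)d}$ vertices. Adding
$x-\alpha(H)$ vertices of such a set to $H$ gives an induced subgraph with
stability number $x$ and gap $c+1$, a contradiction.
\end{proof}

\section{Arbitrary functions and stability number two}\label{s:two}

We now prove the converse of Theorem~\ref{th:ladder}. No assumption is made on
the growth or the regularity of $f$.

\begin{theorem}\label{th:two}
The graphs of stability number at most two that are $\chi$-bounded by $f$ have
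bounded clique cover number if and only if the ladders for $f$ have bounded
length.
\end{theorem}

In the complement, we must find in a triangle-free graph of large chromatic
number a family of anticomplete odd holes whose number exceeds their lengths.
Removing the holes one at a time costs some colours for each hole. The next
theorem removes many of them at a constant total cost.

\begin{theorem}\label{th:pack}
There is $m_0$ such that the following holds for all integers $m\ge m_0$. Let
$G$ have no odd cycle of length at most $3m^2$, and have a dominating set of
size $D$. Then there is $U\subseteq V(G)$ with $\chi(U)\le48$ such that either
$U=V(G)$, or $U$ contains $m$ pairwise anticomplete odd holes of length at most
$3D$ together with all their neighbours.
\end{theorem}

\begin{proof}
Partition $V(G)$ into $D$ stars as before. Suppose that a union of $s$ stars
induces a non-bipartite graph, and let $C$ be a shortest odd cycle in it. Then
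$C$ is a hole. No vertex of this graph has three neighbours on $C$, since that
would give a shorter odd cycle. So $C$ has at most three vertices in each star,
and $|C|\le3s$.

A \emph{model} is a graph $Q$ whose vertices, called \emph{parts}, are pairwise
disjoint subsets of $V(G)$. Each part is a union of stars and induces a
connected subgraph, and two parts are adjacent when an edge of $G$ joins them.
For a set $S$ of parts, $[S]$ denotes its union, and $N^r[S]$ is taken in $Q$.
The model is \emph{clean} if every union of at most $m^2$ parts induces a
bipartite graph. By the previous paragraph, the model $Q_0$ formed by all the
stars is clean.

\medskip\noindent{\bf Claim.} \emph{If $Q$ is clean, $Z$ is a set of at most
$m^4$ parts, and $T=N^{3m+2}[Z]$, then $\chi([T])\le24$.}

\medskip
A breadth-first search from $Z$ partitions $T$ into at most $m^4$ cells of
radius at most $3m+2$. By Lemma~\ref{l:balls}, $T$ splits into $12$ classes whose
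components have radius at most $(9m+7)\sqrt m\le(m^2-1)/2$. Let $K$ be such a
component, with a breadth-first spanning tree rooted at a central part. Each part
induces a connected bipartite graph. Going down the tree, choose a $2$-colouring
of each part so that the edges of $G$ to its parent are properly coloured. For
two adjacent parts of $K$, their tree paths to the root contain at most $m^2$
parts in all. The union of these parts is connected and bipartite, so our
colouring is proper on it. Thus $G[[K]]$ is bipartite, which proves the claim.

\medskip
For a set $S$ of parts of $Q$, define a model $Q/S$ as follows. Delete $S$, and
merge each component of $Q[N^2[S]\setminus S]$ into a single part. We call the
merged parts \emph{new}.

We proceed in rounds. A round starts with a non-empty clean model $Q$ and a set
$S$ consisting of one part. While $Q/S$ is not clean, we do the following.
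\begin{itemize}
\item Choose a set $X$ of at most $m^2$ parts of $Q/S$ such that $G[[X]]$ is not
bipartite, and \emph{record} a shortest odd cycle $C$ of $G[[X]]$.
\item Replace $S$ by $N^3[S]\cup N[X']$, where $X'$ is the set of parts in $X$
that are not new.
\end{itemize}
When $Q/S$ is clean, the next round starts from $Q/S$. We stop when the model is
empty, or as soon as $m$ cycles have been recorded in all and the corresponding
replacement has been made. Every round deletes some vertices of $G$, so the
process ends. Let $S_1,\dots,S_q$ be the final sets of the rounds. Put
$Q_j=Q_{j-1}/S_j$ and $U=[S_1]\cup\dots\cup[S_q]$.

Just after a cycle $C$ is recorded, the new set $S$ contains every part of $Q$
that meets $C$ or contains a neighbour of $C$. Later cycles avoid these parts
and all previously deleted vertices. So the recorded cycles are pairwise
anticomplete odd holes of length at most $3D$, and $U$ contains them and their
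neighbours. If fewer than $m$ are recorded, then $U=V(G)$.

It remains to colour $U$. A round makes at most $m$ replacements. So in
$Q_{j-1}$ we have $S_j\subseteq N^{3m}[Z]$ for a set $Z$ of at most $1+m^3$
parts. By the claim,
\begin{equation}\label{e:zone}
\chi([N^2[S_j]])\le24.
\end{equation}
We show by downward induction on $j$ that the parts of $Q_j$ can be coloured red
and blue so that $\chi([K]\cap U)\le24$ for every monochromatic component $K$.
For $j=0$, this gives $\chi(U)\le48$. For $j=q$, any colouring works, because
the parts of $Q_q$ are disjoint from $U$.

Suppose that $Q_j$ is coloured. Give each part of $Q_{j-1}$ outside $S_j$ the
colour of the part of $Q_j$ containing it. Then recolour blue the red parts in
$N[S_j]\setminus S_j$, and colour $S_j$ red. All neighbours of $S_j$ are now
blue. A recoloured part has neighbours only in $S_j$ and in its own new part,
whose other members are red or recoloured. So every monochromatic component
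either lies in $N[S_j]$, where~\eqref{e:zone} applies, or is contained in a
monochromatic component of $Q_j$.
\end{proof}

We also need the holes to be short compared with the odd cycles that remain.

\begin{lemma}\label{l:step}
For every integer $d$ with $2^d\ge m_0$ there is $N$ with the following
property. Let $\ell\ge2$ be an integer, and let $G$ be a triangle-free graph with
$\chi(G)>2N$ and no odd cycle shorter than $\ell$. Then there are an integer
$\ell'\ge\ell$, a family $\mathcal F$ of $\ell^d$ pairwise anticomplete odd
holes, and an induced subgraph $G'$ anticomplete to these holes, such that:
\begin{itemize}
\item the holes of $\mathcal F$ have at most $(\ell')^{3d+5}$ vertices in all;
\item $G'$ has no odd cycle shorter than $\ell'$, and $\chi(G')\ge\chi(G)/2-N$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=\ell^d$. Take a family of pairwise anticomplete odd holes of length at
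most $3m^2$, maximal subject to having at most $m$ members. Its union $Z_0$ has
at most $3m^3\le\ell^{3d+2}$ vertices. Triangle-free graphs are $(2,1)$-graphs,
so Theorem~\ref{th:dom} gives $\chi(N[Z_0])\le N_0$, where $N_0$ depends only on
$d$. Put $N=N_0+96$ and $G_0=G-N[Z_0]$. If the family has $m$ members, we are
done with $\ell'=\ell$ and $G'=G_0$.

Otherwise $G_0$ has no odd cycle of length at most $3m^2$. From now on we work
in $G_0$. By Theorem~\ref{th:pack}, it has $m$ pairwise anticomplete odd holes.
Choose them so that the length $L$ of the longest is minimum, and let $Z$ be
their union.

Let $Z_1$ be the union of a maximal family of pairwise anticomplete odd holes of
length less than $L/(3m)$. This family has fewer than $m$ members, so
$3|Z_1|<L$. By Theorem~\ref{th:pack} and the choice of $L$, we have
$\chi(N[Z_1])\le48$. Put $G_1=G_0-N[Z_1]$ and
$\ell'=\max(\ell,\lceil L/(3m)\rceil)$. Then $G_1$ has no odd cycle shorter than
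$\ell'$.

Let $Y=V(G_1)\cap N[Z]$. If $\chi(G_1-Y)\ge\chi(G_1)/2$, take the holes forming
$Z$, and $G'=G_1-Y$. Otherwise $\chi(Y)\ge\chi(G_1)/2>48$. Apply
Theorem~\ref{th:pack} to $G[Y\cup Z]$, which is dominated by the at most $mL$
vertices of $Z$. It gives a set $U$ and $m$ holes of length at most $3mL$. Take
these holes and $G'=G[Y\setminus U]$. In both cases the holes have at most
$3m^2L\le9m^3\ell'\le(\ell')^{3d+5}$ vertices, and
\[
\chi(G')\ge\frac{\chi(G)-N_0-48}{2}-48\ge\frac{\chi(G)}2-N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
One direction is Theorem~\ref{th:ladder}. For the other, fix $k$, and let $G$ be
a triangle-free graph $\theta$-bounded by $f$ whose chromatic number is large in
terms of $k$. We show that $f$ has a ladder of length $k$.

Put $\ell_0=2$, choose $d_0\ge1$ with $2^{d_0}\ge m_0$, and let
$d_i=3d_{i-1}+5$. Apply Lemma~\ref{l:step} $k+2$ times, with
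$d=d_0,d_1,\dots,d_{k+1}$, each time to the subgraph given by the previous
application. We obtain integers $\ell_0\le\ell_1\le\dots\le\ell_{k+2}$ and
families $\mathcal F_1,\dots,\mathcal F_{k+2}$ of odd holes, all these holes
being pairwise anticomplete. Put $a_0=1$ and $a_i=\ell_i^{d_i}$ for $i\ge1$.
Then $a_1>1$ and $a_{i+1}\ge a_i^2$. The family $\mathcal F_i$ has at least
$a_{i-1}$ members and at most $a_i$ vertices.

Let $1\le i\le k$ and $a_i\le x\le a_{i+1}$. The union $H$ of $\mathcal F_i$ has
$\gap(H)\ge a_{i-1}$ and $\alpha(H)\le x$. Add to $H$ one vertex from each of
$x-\alpha(H)$ holes of $\mathcal F_{i+2}$. The resulting induced subgraph has
stability number $x$ and the same gap as $H$. Hence $f(x)\ge x+a_{i-1}$.
\end{proof}

Without the restriction on the stability number, we have the following two
implications. If $f$ has ladders of every length, then it is not
complementary-bounded. If $f$ is not complementary-bounded, then by
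Theorem~\ref{th:sets}, for all $c$ and $d$ there is $a\ge2$ such that
$f(x)>x+c$ throughout $[a,a^d]$. We believe that the first condition is the
exact one.

\begin{conjecture}\label{conj}
A function is complementary-bounded if and only if its ladders have bounded
length.
\end{conjecture}

What is missing is a version of Theorem~\ref{th:pack} for $(\kappa,\tau)$-graphs
with no short odd hole. Our proof of the claim in that theorem relies on the
uniqueness of $2$-colourings of connected bipartite graphs, and does not extend
to graphs with triangles.

\begin{thebibliography}{99}

\bibitem{CLS} D.~G. Corneil, H.~Lerchs and L.~Stewart Burlingham.
Complement reducible graphs. \emph{Discrete Appl. Math.}, 3:163--174, 1981.

\bibitem{DP} Z.~Dvo\v r\'ak and J.~Pek\'arek. Induced odd cycle packing number,
independent sets, and chromatic number. arXiv:2001.02411.

\bibitem{P750} Erd\H os Problem 750, in T.~F. Bloom, \emph{Erd\H os Problems},
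erdosproblems.com/750. The attribution of its solution is quoted from memory.

\bibitem{Gya} A.~Gy\'arf\'as. Problems from the world surrounding perfect
graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{GJS} A.~Gy\'arf\'as, T.~Jensen and M.~Stiebitz. On graphs with strongly
independent color-classes. \emph{J. Graph Theory}, 46:1--14, 2004.

\bibitem{GLMSTT} A.~Gy\'arf\'as, Z.~Li, R.~Machado, A.~Seb\H o, S.~Thomass\'e
and N.~Trotignon. Complements of nearly perfect graphs. arXiv:1304.2862.

\bibitem{KST} H.~A. Kierstead, E.~Szemer\'edi and W.~T. Trotter. On coloring
graphs with locally small chromatic number. \emph{Combinatorica}, 4:183--185,
1984.

\bibitem{LS} N.~Linial and M.~Saks. Low diameter graph decompositions.
\emph{Combinatorica}, 13:441--454, 1993.

\bibitem{Lov} L.~Lov\'asz. Normal hypergraphs and the perfect graph conjecture.
\emph{Discrete Math.}, 2:253--267, 1972.

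\bibitem{SS1} A.~Scott and P.~Seymour. Induced subgraphs of graphs with large
chromatic number. I. Odd holes. \emph{J. Combin. Theory Ser. B}, 121:68--84,
2016.

\bibitem{SS7} A.~Scott and P.~Seymour. Induced subgraphs of graphs with large
chromatic number. VII. Gy\'arf\'as' complementation conjecture.
\emph{J. Combin. Theory Ser. B}, 142:43--55, 2020.

\end{thebibliography}

\end{document}
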